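\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of the generalized canonical bundle formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Filipazzi's canonical bundle formula for generalized pairs.
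It rests on toroidalization and Kawamata--Viehweg vanishing, and it uses neither the minimal model program nor the canonical bundle formula for usual pairs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The generalized pairs of Birkar and Zhang \cite{BZ16} are modeled on the structure that the canonical bundle formula puts on the base of a log Calabi--Yau fibration \cite{Kaw98,Amb04,FG14}.
In arguments by induction on the dimension, one needs the formula when the total space is itself a generalized pair.
This is the main result of \cite{Fil20}.

\begin{theorem}[{\cite[Theorem 1.4]{Fil20}}]\label{thm:Q}
Let $(X',B'+M')$ be a projective generalized sub-pair with data $X\to X'$ and $M$, where $B'$, $M'$ and $M$ are $\Q$-divisors.
Let $f\colon X'\to Z'$ be a contraction with $K_{X'}+B'+M'\sim_{\Q,f}0$.
If $(X',B'+M')$ is generalized log canonical over the generic point of $Z'$, then the moduli b-divisor $\bM_{Z'}$ is $\Q$-Cartier and b-nef.
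\end{theorem}

We know of three approaches to this theorem.
Filipazzi first treats a relatively semi-ample $M$, using weak semi-stable reduction and the classical formula, which comes from variations of Hodge structure.
He reaches the general case by induction on the relative dimension, using dlt models, the minimal model program (MMP) and abundance in numerical dimension zero.
The extensions in \cite{FS23,Has26,Zha26} follow this strategy.
Chen, Han, Liu and Xie \cite[Theorem 11.4.4]{CHLX}, building on \cite{ACSS}, deduce the formula from an MMP for algebraically integrable foliations.
Hacon and P\u{a}un \cite{HP24} prove a K\"ahler version by combining weak semi-stable reduction with an analytic positivity theorem for twisted relative canonical classes.

This note gives a direct proof.
Its only substantial inputs are resolution of singularities, the birational toroidalization theorem of Abramovich and Karu, and Kawamata--Viehweg vanishing.
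It needs no MMP, no semi-positivity theorem, no finite base change and no induction on the dimension.
The argument works just as well with real coefficients and numerical equivalence, so we prove the following form of the theorem; compare \cite{CHLX,Has26,Zha26}.

\begin{theorem}\label{thm:R}
Let $(X',B'+M')$ be a projective generalized sub-pair with real coefficients.
Let $f\colon X'\to Z'$ be a contraction, and let $L'$ be an $\R$-Cartier divisor on $Z'$ with $K_{X'}+B'+M'\equiv f^*L'$.
If $(X',B'+M')$ is generalized log canonical over the generic point of $Z'$, then $\bM_{Z'}$ descends to a nef divisor on a smooth projective model of $Z'$.
\end{theorem}

The key step is a bound of Fujita type, Theorem \ref{thm:fujita}.
Suppose that $(X,B)$ is sub-log canonical, that $M$ is nef, and that $K_X+B+M$ is the pullback of a Cartier divisor $L$ on an $n$-dimensional base $Z$.
Under a mild condition on the negative part of $B$, we show that $L+(n+1)H$ is nef for every very ample $H$.
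This bound does not depend on the dimension of $X$, so we can apply it to all fiber powers of a toroidal model of $f$.
Passing to the $s$-th fiber power multiplies the moduli part by $s$ and leaves the other terms fixed.
Letting $s$ grow gives nefness, and descent then follows from the negativity lemma.

Several of the ideas are borrowed.
The fiber power trick is Viehweg's \cite{Vie83}.
The closest earlier argument is Patakfalvi's \cite[Section 3]{Pat14}.
For an effective boundary $\Delta$ with $K_{X/Z}+\Delta$ relatively nef, he shows by induction on $q$ that $q(K_{X/Z}+\Delta)$ plus a fixed ample divisor is nef.
Our use of vanishing, Castelnuovo--Mumford regularity and relative base ideals follows Popa and Schnell \cite{PS14}.
The moduli part is read off an equidimensional toroidal model as in \cite{ACSS}, and descent is obtained from two opposite inequalities as in \cite[Theorem 4.13]{Fil20}.

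What we add is a way to run Patakfalvi's induction when $B$ has negative components, without contracting them.
If $E$ is the sum of these components and $A$ is ample, the direct images of $\cO_X(A+mE)$ stabilize as $m$ grows.
The corresponding mobile divisor is then saturated, in the spirit of Shokurov \cite{Sho03}, and it can take the place of $A$ in the induction.

Section \ref{sec:background} fixes the definitions, and Section \ref{sec:fujita} proves the bound of Fujita type.
Section \ref{sec:toroidal} collects the facts we need about toroidal morphisms.
The two theorems are proved in Section \ref{sec:moduli}.

\section{Some background on generalized pairs}\label{sec:background}

In this section, we fix the notation and state three standard tools.
The ground field $k$ is algebraically closed of characteristic $0$.

A \emph{contraction} is a projective morphism $g\colon X\to Z$ of normal varieties with $g_*\cO_X=\cO_Z$.
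Its generic fiber $X_\eta$ is geometrically normal and geometrically integral.
A \emph{higher model} of a proper variety is a normal projective variety with a birational morphism to it.
A \emph{sub-pair} $(X,B)$ consists of a normal variety $X$ and an $\R$-divisor $B$ such that $K_X+B$ is $\R$-Cartier.
We write $a(F;X,B)$ for the \emph{log} discrepancy of a prime divisor $F$ over $X$.
The sub-pair is \emph{sub-log canonical} if all log discrepancies are non-negative.

\begin{defn}
A \emph{projective generalized sub-pair} $(X',B'+M')$ \emph{with data} $\phi\colon X\to X'$ \emph{and} $M$ is given by a birational morphism $\phi$ of normal projective varieties, an $\R$-divisor $B'$ on $X'$, and a nef $\R$-Cartier divisor $M$ on $X$.
Here $M'=\phi_*M$, and $K_{X'}+B'+M'$ is required to be $\R$-Cartier.
The equation
\[
K_X+B+M=\phi^*(K_{X'}+B'+M')
\]
defines a sub-pair $(X,B)$ with $\phi_*B=B'$.
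We may always replace $X$ by a higher model and $M$ by its pullback.

Given a contraction $f\colon X'\to Z'$, we say that $(X',B'+M')$ is \emph{generalized log canonical over the generic point} $\eta$ of $Z'$ if $B'$ is effective over $\eta$ and $(X,B)$ is sub-log canonical over $\eta$.
\end{defn}

Assume the hypotheses of Theorem \ref{thm:R}, with $\dim Z'>0$.
Let $Z$ be a higher model of $Z'$, and let $L_Z$ be the pullback of $L'$.
Choose $X$ so that $f$ lifts to a morphism $g\colon X\to Z$.
For a prime divisor $D\subset Z$, the log canonical threshold of $g^*D$ with respect to $(X,B)$ over the generic point of $D$ is
\begin{equation}\label{eq:threshold}
t_D=\inf_F\frac{a(F;X,B)}{\mult_F g^*D},
\end{equation}
where $F$ runs over the prime divisors over $X$ whose image in $Z$ is $D$.
Set
\[
B_Z=\sum_D(1-t_D)D,\qquad M_Z=L_Z-K_Z-B_Z.
\]
The divisors $M_Z$ do not depend on the choice of $X$, and they are compatible with pushforward.
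They are the traces of the \emph{moduli b-divisor} $\bM_{Z'}$.
We say that $\bM_{Z'}$ \emph{descends} to a smooth model $Z$ if $M_{\tilde Z}=\pi^*M_Z$ for every higher model $\pi\colon\tilde Z\to Z$.
If moreover $M_Z$ is a nef $\Q$-divisor, then $\bM_{Z'}$ is \emph{$\Q$-Cartier and b-nef}.

\begin{remark}
The effectivity of $B'$ over $\eta$ is part of the hypothesis in \cite{Fil20} as well; see \cite[Section 5]{Fil20}.
It cannot be dropped.
For example, let $f\colon\PP^1\times\PP^1\to\PP^1$ be a projection, let $M=0$, and let $B'$ be the sum of three distinct constant sections minus the diagonal.
Then every $t_D$ equals $1$, and the moduli part has degree $-1$.
\end{remark}

We will use the following standard results.

\begin{itemize}
\item \emph{Kawamata--Viehweg vanishing} \cite[Section 3.2]{Fuj17}.
Let $h\colon Y\to Z$ be a morphism of projective varieties with $Y$ smooth.
Let $\Delta$ be an $\R$-divisor on $Y$ with simple normal crossing support and coefficients in $[0,1)$.
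If $N$ is Cartier and $N-K_Y-\Delta$ is nef and big, then $R^jh_*\cO_Y(N)=0$ and $H^j(Y,\cO_Y(N))=0$ for $j>0$.
Hence $H^j(Z,h_*\cO_Y(N))=0$ for $j>0$.

\item \emph{Castelnuovo--Mumford regularity} \cite[Theorem 1.8.5]{Laz04}.
Let $H$ be very ample on a projective variety $Z$.
A coherent sheaf $\cF$ with $H^i(Z,\cF(-iH))=0$ for all $i>0$ is globally generated.

\item \emph{The negativity lemma} \cite[Lemma 3.39]{KM98}.
Let $\pi$ be a birational morphism of normal projective varieties.
An $\R$-Cartier divisor that is effective, $\pi$-exceptional and $\pi$-nef is zero.
\end{itemize}

\section{Towards nefness: a bound of Fujita type}\label{sec:fujita}

In this section, we prove the positivity statement on which the rest depends.
We begin with the condition that we impose on the negative part of the boundary.

\begin{defn}\label{def:negligible}
Let $g\colon X\to Z$ be a contraction.
A reduced divisor $E$ on $X$ is \emph{negligible over $Z$} if
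\begin{itemize}
\item[(a)] $E|_{X_\eta}$ is exceptional for some birational morphism $\phi\colon X_\eta\to W$ to a normal projective variety over $k(Z)$; and
\item[(b)] every prime divisor of $Z$ is the image of a prime divisor of $X$ that is not contained in $E$.
\end{itemize}
\end{defn}

The next lemma is in the spirit of \cite[Chapter III, Section 5]{Nak04}.
Its proof is a standard estimate of Izumi type \cite{Izu85}.

\begin{lemma}\label{lem:stable}
Let $g\colon X\to Z$ be a contraction of smooth projective varieties.
Let $E$ be negligible over $Z$, and let $A$ be a Cartier divisor on $X$.
Then the increasing sequence of sheaves $\cF_m=g_*\cO_X(A+mE)$, $m\geq0$, is eventually constant.
\end{lemma}

\begin{proof}
By (a), the generic stalks of the $\cF_m$ lie in the finite-dimensional $k(Z)$-vector space $H^0(W,\cO_W(\phi_*(A|_{X_\eta})))$.
After adding a multiple of $E$ to $A$, we may assume that they are all equal to one space $V\subset k(X)$.

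Let $D_0$ be the sum of the finitely many prime divisors of $Z$ that are images of components of $E$.
For a prime divisor $D\subset Z$, let $\cF_{m,D}\subset V$ be the stalk of $\cF_m$ at the generic point of $D$.
If $D\not\subset D_0$, then $\cF_{m,D}=\cF_{0,D}$ for all $m$.

Now let $D\subset D_0$.
We work over $\Spec\cO_{Z,D}$, with uniformizer $z$.
Write the closed fiber as $\sum e_iF_i$, where by (b) we may assume $F_1\not\subset E$.
Take $0\neq\varphi\in\cF_{m,D}$.
Since $\varphi\in V$, there is a least integer $c$ such that
\[
G=\dv(z^c\varphi)+A\geq0.
\]
Set $\gamma_i=\mult_{F_i}G$.
By the minimality of $c$, we have $\gamma_i<e_i$ for at least one $i$.

Suppose that $F_i$ and $F_j$ are distinct components that meet.
The divisor $G-\gamma_iF_i-\gamma_jF_j$ is effective and does not contain $F_i$.
Restrict it to $F_i$, which is a projective variety over $k(D)$, and take degrees with respect to a fixed very ample divisor on $X$.
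As $G\sim A$, we get
\[
\gamma_j\leq\gamma_j\deg(F_j|_{F_i})\leq\deg(A|_{F_i})-\gamma_i\deg(F_i|_{F_i}).
\]
So a bound on $\gamma_i$ gives a bound on $\gamma_j$.
The closed fiber is connected, hence all the $\gamma_j$ are bounded by a positive integer $C$ independent of $m$ and $\varphi$.
Since $F_1\not\subset E$, we also have $\gamma_1\geq ce_1$.
Thus $c\leq C$, and $\cF_{m,D}\subset z^{-C}\cF_{0,D}$.

Choose one $C$ that works for all components of $D_0$.
A reflexive sheaf is determined by its stalks in codimension one, so every $\cF_m$ is contained in the coherent sheaf $\cF_0^{\vee\vee}(CD_0)$.
The lemma follows, since $Z$ is Noetherian.
\end{proof}

\begin{theorem}\label{thm:fujita}
Let $g\colon X\to Z$ be a contraction onto a smooth projective variety of dimension $n$.
Let $(X,B)$ be a sub-log canonical sub-pair, $M$ a nef $\R$-Cartier divisor on $X$, and $L$ a Cartier divisor on $Z$ such that
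\[
K_X+B+M\equiv g^*L.
\]
Assume that the sum $E$ of the prime divisors with negative coefficient in $B$ is negligible over $Z$.
Then $Q=L+(n+1)H$ is nef for every very ample divisor $H$ on $Z$.
\end{theorem}

\begin{proof}
The hypotheses are preserved by crepant pullback to a log resolution, because any new component of $E$ is exceptional.
So we may assume that $X$ is smooth and that $B$ has simple normal crossing support.
Let $S$ be the sum of the components of $B$ with coefficient $1$.

\medskip
\noindent\emph{Step 1: a saturated divisor.}
Fix a basepoint-free divisor $A$ on $X$ such that $A+S$ is ample.
By Lemma \ref{lem:stable}, there is an $m\geq 0$ such that
\[
\cF:=g_*\cO_X(A+mE)=g_*\cO_X(A+m'E)\quad\text{for all }m'\geq m.
\]
After adding a multiple of $g^*H$ to $A$, we may assume that $\cF$ is globally generated.

The image of $g^*\cF\to\cO_X(A+mE)$ is $\mathfrak b\cdot\cO_X(A+mE)$ for an ideal $\mathfrak b\subset\cO_X$.
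Since $A$ is basepoint-free, $\mathfrak b$ contains $\cO_X(-mE)$.
Hence there is a log resolution $\mu\colon Y\to X$ of $B$ and $\mathfrak b$ that is an isomorphism over $X\setminus E$ \cite[Theorem 3.35]{Kol07}.
Set $h=g\circ\mu$.
We obtain a surjection
\begin{equation}\label{eq:surjection}
h^*\cF\twoheadrightarrow\cO_Y(P),\qquad\text{where }P=\mu^*A+\Gamma\text{ and }0\leq\Gamma\leq m\mu^*E.
\end{equation}
Let $\Theta$ be any effective integral divisor supported on $\mu^{-1}(E)$.
For $m'\gg0$, we have
$\cF\subset h_*\cO_Y(P)\subset h_*\cO_Y(P+\Theta)\subset g_*\cO_X(A+m'E)=\cF$.
Therefore
\begin{equation}\label{eq:saturation}
h_*\cO_Y(P+\Theta)=\cF.
\end{equation}

\medskip
\noindent\emph{Step 2: perturbing the boundary.}
Write $K_Y+B_Y=\mu^*(K_X+B)$.
For $0<\epsilon<1$, set
\[
B_\epsilon=B_Y+\epsilon(\Gamma-\mu^*S)=B_Y+\epsilon\bigl(P-\mu^*(A+S)\bigr).
\]
This divisor has simple normal crossing support.
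Away from $\mu^{-1}(E)$ it equals $B-\epsilon S$, so its coefficients there lie in $[0,1)$.
The coefficients of $B+E$ are at most $1$, so $(X,B+E)$ is sub-log canonical.
Hence every component of $\mu^*E$ has coefficient at most $0$ in $B_Y$, and coefficient less than $1$ in $B_\epsilon$ when $\epsilon$ is small.
Thus, for all small $\epsilon$, the divisor
\[
\Theta_\epsilon=-\lfloor B_\epsilon\rfloor
\]
is effective and supported on $\mu^{-1}(E)$.

\medskip
\noindent\emph{Step 3: the induction.}
We claim that $\cF(tQ)$ is globally generated for every integer $t\geq0$.
This holds for $t=0$.
Assume that it holds for $t$.
Then $P+th^*Q$ is nef by \eqref{eq:surjection}.
Choose $\epsilon$ as in Step 2, and so small that $H+\epsilon tQ$ is ample.
For $1\leq i\leq n$, consider the Cartier divisor
\[
N_i=P+\Theta_\epsilon+h^*\bigl((t+1)Q-iH\bigr).
\]
Since $\{B_\epsilon\}=B_\epsilon+\Theta_\epsilon$ and $h^*L\equiv K_Y+B_Y+\mu^*M$, we have
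\begin{align*}
N_i-K_Y-\{B_\epsilon\}\equiv{}&\epsilon\mu^*(A+S)+\mu^*M+(1-\epsilon)(P+th^*Q)\\
&+h^*\bigl((n+1-i)H+\epsilon tQ\bigr).
\end{align*}
The first summand on the right is nef and big, and the other three are nef.
Kawamata--Viehweg vanishing and \eqref{eq:saturation} give
\[
H^i\bigl(Z,\cF((t+1)Q-iH)\bigr)=H^i\bigl(Z,h_*\cO_Y(N_i)\bigr)=0\quad\text{for }1\leq i\leq n.
\]
By Castelnuovo--Mumford regularity, $\cF((t+1)Q)$ is globally generated.
This proves the claim.

By \eqref{eq:surjection}, the divisor $\frac1tP+h^*Q$ is nef for all $t\geq1$.
Letting $t\to\infty$, we see that $h^*Q$ is nef.
As $h$ is surjective, $Q$ is nef.
\end{proof}

\section{Toroidal morphisms and their fiber powers}\label{sec:toroidal}

In this section, we recall the toroidalization theorem and record two standard consequences of log smoothness.

A \emph{toroidal pair} $(X,\Sigma_X)$ is a normal variety with a reduced divisor, \'etale locally isomorphic to a toric variety with its toric boundary.
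A dominant morphism $g\colon(X,\Sigma_X)\to(Z,\Sigma_Z)$ is \emph{toroidal} if it is locally given by dominant toric morphisms; in particular $g^{-1}(\Sigma_Z)\subset\Sigma_X$.
In characteristic $0$, toroidal pairs are the fine and saturated log varieties that are log smooth over $k$, and toroidal morphisms are the log smooth morphisms between them.
We refer to \cite[Section 1]{AK00}, \cite[Section 3]{Kat89} and \cite{Ogu18}.

A toroidal pair is log canonical.
The sheaf $\Omega^1_X(\log\Sigma_X)$ is locally free, with determinant $\cO_X(K_X+\Sigma_X)$.
It is \'etale locally generated by forms $du/u$, so its sections have at worst logarithmic poles along every prime divisor over $X$.
If $g$ is toroidal, then $g^*\Omega^1_Z(\log\Sigma_Z)$ is a subbundle of $\Omega^1_X(\log\Sigma_X)$.
We denote the quotient bundle by $\Omega^{\log}_{X/Z}$.

\begin{theorem}[{\cite[Theorem 2.1, Proposition 4.4]{AK00}, \cite[Theorem 1.1]{ADK13}}]\label{thm:AK}
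Let $X_0\to Z_0$ be a contraction of projective varieties, and let $T\subsetneq X_0$ be a closed subset.
Then there are higher models $X$ of $X_0$ and $Z$ of $Z_0$, with $Z$ smooth, such that the contraction lifts to an equidimensional toroidal morphism $g\colon(X,\Sigma_X)\to(Z,\Sigma_Z)$, and $X\setminus\Sigma_X$ maps isomorphically onto an open subset of $X_0\setminus T$.
\end{theorem}

In the next two lemmas, $g\colon(X,\Sigma_X)\to(Z,\Sigma_Z)$ is a toroidal contraction of projective varieties.

\begin{lemma}\label{lem:discrepancy}
Let $\tilde g\colon\tilde X\to\tilde Z$ be a lift of $g$ to smooth higher models.
Let $F\subset\tilde X$ and $D\subset\tilde Z$ be prime divisors with $\tilde g(F)=D$.
Then
\[
a(F;X,\Sigma_X)\geq a(D;Z,\Sigma_Z)\cdot\mult_F\tilde g^*D.
\]
\end{lemma}

\begin{proof}
Let $x\in X$ be the image of the generic point of $F$, and let $\omega$ be a top-degree form that generates $\cO_Z(K_Z+\Sigma_Z)$ at $g(x)$.
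By the subbundle property, $\cO_X(K_X+\Sigma_X)$ is generated at $x$ by a form
\[
\sigma=g^*\omega\wedge\theta_1\wedge\dots\wedge\theta_d,\qquad\theta_j\in\Omega^1_X(\log\Sigma_X)_x.
\]
Set $a=a(D;Z,\Sigma_Z)=1+\ord_D\omega$, and let $z$ be a local equation of $D$.
The form $z^{-a}\omega$ has a simple pole along $D$.
So, at the generic point of $D$, it is a wedge product of $1$-forms with at worst logarithmic poles.
Hence $z^{-a}\sigma$ is a wedge product of $1$-forms with at worst logarithmic poles along $F$, and it has at most a simple pole there.
This gives $a(F;X,\Sigma_X)=1+\ord_F\sigma\geq a\cdot\ord_Fz$.
\end{proof}

\begin{lemma}\label{lem:power}
For every $s\geq1$, there are a toroidal pair $(X_s,\Sigma_s)$, a contraction $g_s\colon X_s\to Z$, and morphisms $p_1,\dots,p_s\colon X_s\to X$ and $\delta\colon X\to X_s$ over $Z$, such that
\begin{itemize}
\item[(i)] $p_i\circ\delta=\mathrm{id}_X$ for all $i$;
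\item[(ii)] the $p_i$ identify the generic fiber of $g_s$ with the $s$-fold product $(X_\eta)^s$ over $k(Z)$, and there $\Sigma_s=\sum_ip_i^*\Sigma_X$; and
\item[(iii)] $K_{X_s}+\Sigma_s-g_s^*(K_Z+\Sigma_Z)\sim\sum_ip_i^*\bigl(K_X+\Sigma_X-g^*(K_Z+\Sigma_Z)\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X_s$ be the $s$-fold fiber product of $X$ over $Z$ in the category of fine and saturated log schemes, with projections $p_i$ and diagonal $\delta$.
It is finite over the usual fiber product, and the two agree over $Z\setminus\Sigma_Z$ \cite[Section III.2.1]{Ogu18}.
Log smoothness is stable under base change and composition, and logarithmic differentials commute with base change \cite[Sections IV.1.2 and IV.3]{Ogu18}.
Hence $X_s$ is log smooth over $Z$, and $\Omega^{\log}_{X_s/Z}=\bigoplus_ip_i^*\Omega^{\log}_{X/Z}$.

In particular, $X_s$ is normal and toroidal, with boundary $\Sigma_s=\bigcup_ip_i^{-1}(\Sigma_X)$.
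The dense open set $X_s\setminus\Sigma_s$ is smooth over $Z$, so every component of $X_s$ dominates $Z$.
As $(X_\eta)^s$ is geometrically integral, $X_s$ is irreducible and $g_s$ is a contraction.
Now (i) and (ii) hold by construction, and (iii) follows by taking determinants.
\end{proof}

\section{The moduli part on toroidal models}\label{sec:moduli}

In this section, we prove Theorems \ref{thm:Q} and \ref{thm:R}.
We keep the hypotheses of Theorem \ref{thm:R} and the notation of Section \ref{sec:background}.

\begin{defn}
A \emph{toroidal model} of $f$ is a lift of $f$ to an equidimensional toroidal morphism $g\colon(X,\Sigma_X)\to(Z,\Sigma_Z)$ of higher models, such that $Z$ is smooth, the nef divisor $M$ is defined on $X$, and $\Supp B\subset\Sigma_X$.
\end{defn}

The variety $Z'$ is proper, so it has higher models by Chow's lemma.
By Theorem \ref{thm:AK}, applied with $T=\Supp B$, each of them is dominated by the base of a toroidal model.
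We first describe the moduli part on such a base.

\begin{lemma}\label{lem:normal}
Let $g\colon(X,\Sigma_X)\to(Z,\Sigma_Z)$ be a toroidal model of $f$.
Then there is an effective $\R$-Cartier divisor $R$ on $X$ such that
\begin{itemize}
\item[(i)] $\Sigma_X-R$ agrees with $B$ on $X_\eta$;
\item[(ii)] every prime divisor of $Z$ is the image of a prime divisor of $X$ that is not contained in $\Supp R$; and
\item[(iii)] $K_X+\Sigma_X-R+M\equiv g^*(K_Z+\Sigma_Z+M_Z)$.
\end{itemize}
Furthermore, $M_{\tilde Z}\geq\pi^*M_Z$ for every smooth higher model $\pi\colon\tilde Z\to Z$.
\end{lemma}

\begin{proof}
The divisor $\Sigma_X-B=(K_X+\Sigma_X)-(K_X+B)$ is $\R$-Cartier.
Its horizontal part is effective, because $\Supp B\subset\Sigma_X$ and $(X,B)$ is sub-log canonical over $\eta$.
Since $g$ is equidimensional, every vertical prime divisor of $X$ maps onto a prime divisor of $Z$.
For each prime divisor $D\subset Z$, set
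\[
c_D=\min_F\frac{\mult_F(\Sigma_X-B)}{\mult_Fg^*D},
\]
where $F$ runs over the components of $g^*D$.
Only finitely many $c_D$ are non-zero.
Put $G=\sum c_DD$ and $R=\Sigma_X-B-g^*G$.
Then $R$ is effective and satisfies (i) and (ii).

By \eqref{eq:threshold}, adding $g^*G$ to $B$ and $G$ to $L_Z$ changes neither $M_Z$ nor any $M_{\tilde Z}$.
So, for the rest of this proof, we may assume that $B=\Sigma_X-R$.
As $B\leq\Sigma_X$, Lemma \ref{lem:discrepancy} and \eqref{eq:threshold} give
\begin{equation}\label{eq:lower}
t_D\geq a(D;Z,\Sigma_Z)\quad\text{for every prime divisor }D\subset\tilde Z.
\end{equation}

Suppose that $D$ is a divisor on $Z$ itself, and choose a component $F$ of $g^*D$ not contained in $\Supp R$.
Then $a(F;X,B)=1-\mult_F\Sigma_X$.
This number is at most $1$, and it is $0$ if $D\subset\Sigma_Z$.
Hence equality holds in \eqref{eq:lower} for such $D$.
This means that $B_Z=\Sigma_Z$, which gives (iii).
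Now \eqref{eq:lower} reads $K_{\tilde Z}+B_{\tilde Z}\leq\pi^*(K_Z+B_Z)$, that is, $M_{\tilde Z}\geq\pi^*M_Z$.
\end{proof}

\begin{proposition}\label{prop:nef}
If $g\colon(X,\Sigma_X)\to(Z,\Sigma_Z)$ is a toroidal model of $f$, then $M_Z$ is nef.
\end{proposition}

\begin{proof}
Let $n=\dim Z$.
The fractional parts $\{sM_Z\}$ have bounded coefficients and are supported on $\Supp M_Z$.
So we can fix a very ample divisor $H$ on $Z$ such that $H-\{sM_Z\}$ is ample for every integer $s\geq1$.
With the notation of Lemmas \ref{lem:power} and \ref{lem:normal}, set
\begin{align*}
B_s&=\Sigma_s-\textstyle\sum_ip_i^*R,\\
M_s&=\textstyle\sum_ip_i^*M+g_s^*(H-\{sM_Z\}),\\
L_s&=K_Z+\Sigma_Z+\lfloor sM_Z\rfloor+H.
\end{align*}
Then $M_s$ is nef and $L_s$ is Cartier.
The sub-pair $(X_s,B_s)$ is sub-log canonical, since $B_s\leq\Sigma_s$.
Part (iii) of the two lemmas gives
\[
K_{X_s}+B_s+M_s\equiv g_s^*L_s.
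\]

We check that the sum $E_s$ of the prime divisors with negative coefficient in $B_s$ is negligible over $Z$.
On the generic fiber $(X_\eta)^s$, we have $B_s=\sum_ip_i^*B$.
The pushforward of this divisor to the normal projective variety $(X'_\eta)^s$ is the sum of the pullbacks of $B'|_{X'_\eta}$ from the factors, so it is effective.
Hence the birational morphism $(X_\eta)^s\to(X'_\eta)^s$ contracts $E_s$.
This is condition (a) of Definition \ref{def:negligible}.

For (b), let $D\subset Z$ be a prime divisor.
By Lemma \ref{lem:normal}(ii), there is a point $x\in X\setminus\Supp R$ over the generic point of $D$.
Since $p_i(\delta(x))=x$, the point $\delta(x)$ lies on none of the divisors $p_i^*R$.
A component of $g_s^*D$ through $\delta(x)$ therefore maps onto $D$ and is not contained in $E_s$.

By Theorem \ref{thm:fujita}, the divisor
\[
\frac1s\bigl(L_s+(n+1)H\bigr)=\frac{\lfloor sM_Z\rfloor}{s}+\frac{K_Z+\Sigma_Z+(n+2)H}{s}
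\]
is nef for every $s\geq1$.
Letting $s\to\infty$, we conclude that $M_Z$ is nef.
\end{proof}

We can now prove the two theorems stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:R}]
Let $Z$ be the base of a toroidal model of $f$.
By Proposition \ref{prop:nef}, $M_Z$ is nef.
Every higher model of $Z$ is dominated by the base $\tilde Z$ of another toroidal model.
So it suffices to show that $M_{\tilde Z}=\pi^*M_Z$ for such a model $\pi\colon\tilde Z\to Z$.

The difference $M_{\tilde Z}-\pi^*M_Z$ is $\pi$-exceptional, because $\pi_*M_{\tilde Z}=M_Z$.
It is effective by Lemma \ref{lem:normal}.
It is $\pi$-nef by Proposition \ref{prop:nef}, applied to $\tilde Z$.
By the negativity lemma, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
Choose a $\Q$-Cartier $\Q$-divisor $L'$ with $K_{X'}+B'+M'\sim_\Q f^*L'$.
By Theorem \ref{thm:R}, $\bM_{Z'}$ descends to a nef divisor $M_Z$ on a smooth model $Z$.
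The thresholds $t_D$ are rational, since $B$ is a $\Q$-divisor and each of them is computed on a log resolution.
Hence $M_Z$ is a $\Q$-divisor, and $\bM_{Z'}$ is $\Q$-Cartier and b-nef.
\end{proof}

\end{document}
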